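# Regular sequences in the canonical trace and the Gorenstein property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyashita proved, under two auxiliary hypotheses, that a pseudo-Gorenstein graded ring is Gorenstein if its canonical trace contains a regular sequence of length two in the lowest positive degree. We remove those hypotheses and find the optimal range of degrees. For standard graded rings, we replace pseudo-Gorensteinness by equality in any one of Stanley's inequalities. Our principal result drops pseudo-Gorensteinness altogether: in codimension $c$, such a sequence of length greater than $\max\{c,4\}$ forces a Cohen–Macaulay ring to be Gorenstein. The same proof shows that a nearly Gorenstein local ring of dimension $d>c\ge3$ is Gorenstein. These bounds are sharp.

## 1. Introduction

All rings are Noetherian. A *graded ring* is $R=\bigoplus_{i\ge0}R_i$ with $R_0=k$ a field. For a graded ring, or a Cohen–Macaulay local ring with a canonical module, let $\mathfrak m$ be the (graded) maximal ideal and $\omega$ the canonical module. Put
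$$\omega^*=\operatorname{Hom}_R(\omega,R),\qquad T=\sum_{\varphi\in\omega^*}\varphi(\omega),\qquad c=\mu(\mathfrak m)-\dim R,\qquad r(R)=\mu(\omega).$$
Thus $T$ is the canonical trace and $c$ is the codimension. In the graded case put $a=-\operatorname{indeg}\omega$ and $\delta=\operatorname{indeg}\mathfrak m$. By convention $\operatorname{indeg}0=\infty$, and the unit ideal has infinite grade.

A Cohen–Macaulay ring is Gorenstein exactly when $T=R$. It is *nearly Gorenstein* if $T\supseteq\mathfrak m$ [HHS]. In the graded case it is *pseudo-Gorenstein* if $\dim_k\omega_{-a}=1$.

### Previous results

Our starting point is the following theorem.

> **Theorem** (Miyashita [Mi, Theorem 1.2]). Let $R$ be a Cohen–Macaulay graded ring. Assume that $R$ is generically Gorenstein, that $\omega_{-a}$ contains an element with zero annihilator, and that $T$ contains a regular sequence $\theta_1,\theta_2\in R_\delta$. If $R$ is pseudo-Gorenstein, then it is Gorenstein.

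Miyashita also proves a non-Cohen–Macaulay version with the same auxiliary hypotheses. He deduces that a standard graded domain of dimension at least two, over an algebraically closed field of characteristic zero, which is both nearly and almost Gorenstein, is Gorenstein or has minimal multiplicity [Mi, Theorem 1.3(3)].

More recently, Hibi and Miyashita [HM, Lemma 2.1] showed that $T_1=\omega_{-a}\cdot\omega^*_{1+a}$ for standard graded Cohen–Macaulay rings with $\operatorname{ht}T_1R\ge2$. In that setting their argument already makes the auxiliary hypotheses unnecessary.

For a standard graded Cohen–Macaulay ring with $h$-vector $(h_0,\dots,h_s)$, put
$$\Delta_i=(h_s+\dots+h_{s-i})-(h_0+\dots+h_i)\qquad(0\le i<s).$$
Stanley [St] proved that $\Delta_i\ge0$ for domains. Pseudo-Gorensteinness is the equality $\Delta_0=0$. The stronger inequalities $\Delta_i\ge\Delta_0$ are known in special classes:

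- domains of dimension at least two over an algebraically closed field of characteristic zero [St, §3];
- standard graded Ehrhart rings, and $F$-pure rings of characteristic two, when $T_1R$ is $\mathfrak m$-primary [HM].

Restrictions on the dimension of non-Gorenstein nearly Gorenstein rings are known in particular families, such as rings of codimension two and type two [HHS, §3] and Stanley–Reisner rings [MV]. I know of no earlier general bound in terms of the codimension.

### New results

The first theorem removes the auxiliary hypotheses for all gradings, without assuming Cohen–Macaulayness. It also allows the regular sequence to lie in a range of degrees.

**Theorem A.** *Let $R$ be a graded ring. Put*
$$\tau=\operatorname{indeg}T,\qquad \gamma=a+\operatorname{indeg}(\omega/R\omega_{-a})\ge1 .$$
*Let $\mathfrak t$ be the ideal generated by the homogeneous elements of $T$ of degree less than $\tau+\gamma$. If $\operatorname{grade}\mathfrak t\ge2$ and $\dim_k\omega_{-a}=1$, then $\omega\cong R(a)$.*

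Under Miyashita's hypotheses, either $\mathfrak t=R$, or $\tau=\delta$ and $\theta_1,\theta_2\in\mathfrak t$. So Theorem A contains his theorem.

The second theorem shows that $\Delta_0=0$ can be replaced by $\Delta_i=0$ for any one $i$. The field is arbitrary and the ring need not be reduced.

**Theorem B.** *Let $R$ be a standard graded Cohen–Macaulay ring with $\operatorname{ht}T_1R\ge2$ which is not Gorenstein. Put $r_i=\dim_k(\omega/\mathfrak m\omega)_{i-a}$. Then*
$$\Delta_0\ge1,\qquad \Delta_i\ge r_i+1\quad(1\le i<s),\qquad \sum_{i=0}^{s-1}\Delta_i\ge r(R)+s-2 .$$
*If $R$ is also almost Gorenstein as a graded ring, then $s=1$, that is, $R$ has minimal multiplicity.*

The last assertion frees [Mi, Theorem 1.3(3)] from the domain hypothesis and from all hypotheses on the field.

The principal result assumes nothing about $\omega_{-a}$ or the Hilbert function.

**Theorem C.** *Let $R$ be a Cohen–Macaulay ring of codimension $c$ which is not Gorenstein.*

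1. *Suppose $R$ is graded, and let $g=\operatorname{ht}T_\delta R$. Then $g\le c$, unless $r(R)=2$ and $(c,g)$ is $(2,3)$, $(2,4)$ or $(3,4)$. In particular, a regular sequence in $T\cap R_\delta$ has length at most $\max\{c,4\}$.*
2. *Suppose $R$ is nearly Gorenstein, and either local or graded. Then $\dim R\le c$, unless $c=r(R)=2$ and $\dim R\in\{3,4\}$.*

Part (2) includes rings of mixed characteristic. Section 7 shows that all three theorems are sharp and that every listed exception occurs.

## 2. Preliminaries

We use standard facts about canonical modules from [BH, Chapter 3] and [GW]. In particular, if $R$ is Cohen–Macaulay and $x\in\mathfrak m$ is a (homogeneous) nonzerodivisor, then $\omega/x\omega$ is the canonical module of $R/xR$, up to shift. Every $\varphi\in\omega^*$ induces a map $\omega/x\omega\to R/xR$.

Let $Q$ be the total ring of fractions of $R$. The next two lemmas are well known.

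**Lemma 2.1.** *If $T$ contains a nonzerodivisor, then $\omega$ is isomorphic to an ideal $I$ containing a nonzerodivisor, and $\omega^*$ is identified with $R:_QI$. Consequently*
$$\varphi(u)w=\varphi(w)u\qquad(\varphi\in\omega^*,\ u,w\in\omega).\tag{1}$$

*Proof.* The associated primes of $\omega$ are the minimal primes of $R$ of maximal dimension. At each of them, $\omega$ localizes to the injective hull of the residue field, which is indecomposable.

If $\mathfrak p\in\operatorname{Ass}R$, then $T_\mathfrak p=R_\mathfrak p$, so $\omega_\mathfrak p$ has a free summand. Hence $\mathfrak p\in\operatorname{Ass}\omega$ and $\omega_\mathfrak p\cong R_\mathfrak p$. Thus $\omega$ is torsion-free and $\omega\otimes Q\cong Q$, which gives the assertions. ∎

**Lemma 2.2** (cf. [Ha]). *Let $R$ be local or graded.*

1. *If $\operatorname{grade}\mathfrak c\ge2$, then every homomorphism $\mathfrak c\to R$ is multiplication by an element of $R$. In particular, $R:_Q\mathfrak c=R$.*
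2. *If $\mathfrak a\mathfrak b=0$ and $\operatorname{grade}(\mathfrak a+\mathfrak b)\ge2$, then $\mathfrak a=0$ or $\mathfrak b=0$.*

*Proof.* Part (1) follows from $\operatorname{Ext}^1_R(R/\mathfrak c,R)=0$.

In (2), the ideal $\mathfrak a\cap\mathfrak b$ is killed by $\mathfrak a+\mathfrak b$, so it is zero. By (1), the projection $\mathfrak a\oplus\mathfrak b\to\mathfrak a$ is multiplication by some $\varepsilon\in R$. Since $\varepsilon^2-\varepsilon$ kills $\mathfrak a+\mathfrak b$, the element $\varepsilon$ is idempotent. Hence it is $0$ or $1$. ∎

## 3. Proof of Theorem A

The following proposition extends [HM, Lemma 2.1]. The comparison of degrees goes back to [Mi].

**Proposition 3.1.** *In the notation of Theorem A, assume only that $\operatorname{grade}\mathfrak t\ge2$. Put $N=R\omega_{-a}$. Then*
$$\operatorname{Ann}N=0,\qquad \mathfrak t\subseteq\sum_{\varphi\in\omega^*}\varphi(N),\qquad \mathfrak t\,\omega\subseteq N .$$
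*In particular, $T_\tau$ is spanned by the elements $\varphi(u)$ with $u\in\omega_{-a}$ and $\varphi\in\omega^*_{\tau+a}$.*

*Proof.* Put $\mathfrak a=\sum_\varphi\varphi(N)$ and $\mathfrak b=\operatorname{Ann}N$. Then $\mathfrak a\mathfrak b=0$. Also $\mathfrak a\ne0$, because $\omega$ embeds in $R$ by Lemma 2.1.

The module $\omega$ is generated by $\omega_{-a}$ together with elements of degree at least $\gamma-a$. So an element of $T_j$ is a sum of terms $\varphi(w)$, where $\varphi$ and $w$ are homogeneous, $\deg\varphi+\deg w=j$, and either $w\in\omega_{-a}$ or $\deg w\ge\gamma-a$. Terms of the first kind lie in $\mathfrak a$.

Suppose $j<\tau+\gamma$, and consider a term of the second kind. The subspace $\varphi(\omega_{-a})$ of $T$ lies in degree at most $j-\gamma<\tau$, so it vanishes. By (1), $\varphi(w)N=\varphi(N)w=0$, so $\varphi(w)\in\mathfrak b$.

Hence $\mathfrak t\subseteq\mathfrak a+\mathfrak b$. Lemma 2.2 gives $\mathfrak b=0$, and therefore $\mathfrak t\subseteq\mathfrak a$. Finally, $\mathfrak a\omega\subseteq N$ by (1). ∎

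*Proof of Theorem A.* Identify $\omega$ with $I$ as in Lemma 2.1, and write $N=Rf$. By Proposition 3.1, $f$ is a nonzerodivisor and $f^{-1}I\subseteq R:_Q\mathfrak t=R$. Thus $\omega=Rf\cong R(a)$. ∎

## 4. Proof of Theorem B

For the inequalities we may assume that $k$ is infinite. Choose a regular sequence $\theta_1,\theta_2\in T_1$, extend it to a linear system of parameters, and factor out the other parameters. This changes neither the $h$-vector nor the $r_i$. So we may assume that $\dim R=2$ and that $T_1R$ is $\mathfrak m$-primary.

Since $R$ is not Gorenstein, $\tau=1$. Theorem A gives $h_s=r_0\ge2$, and hence
$$\Delta_0=\Delta_{s-1}=h_s-1\ge1 .$$

By Proposition 3.1, $\omega/R\omega_{-a}$ has finite length. A general $f\in\omega_{-a}$ therefore generates $\omega_\mathfrak p\cong R_\mathfrak p$ at every minimal prime $\mathfrak p$. As in [St], it defines an exact sequence
$$0\to R\to\omega(-a)\to C\to0 .$$
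The Hilbert series of $\omega(-a)$ is $\sum_jh_{s-j}z^j/(1-z)^2$, so that of $C$ is $\sum_{i<s}\Delta_iz^i/(1-z)$. Moreover $\operatorname{depth}C\ge1$, and $C_j=R_jC_0$ for $j\gg0$.

Choose $x\in R_1$ regular on $C$, and put $\Delta_i=0$ for $i\ge s$. For $i\ge1$ we have
$$\Delta_i=\dim_kC_i/xC_{i-1}\ \ge\ \dim_kC_i/R_1C_{i-1}=r_i .\tag{2}$$
Suppose equality holds for some $i$ with $1\le i<s$. Then $R_1C_{i-1}=xC_{i-1}$. Since $R$ is standard graded, for $j\gg0$ we get
$$C_{i-1+j}=R_{i-1+j}C_0\subseteq R_jC_{i-1}=x^jC_{i-1}.$$
The Hilbert function of $C$ is nondecreasing, so it is constant from degree $i-1$ on. This forces $\Delta_{s-1}=0$, a contradiction. Hence $\Delta_i\ge r_i+1$ for $1\le i<s$.

By (2), $r_i=0$ for $i\ge s$. Summing, and using $\Delta_0=r_0-1$, gives $\sum\Delta_i\ge r(R)+s-2$.

Finally, suppose the original ring is almost Gorenstein. By definition [GTT], there is a degree-preserving embedding $R\to\omega(-a)$ whose cokernel has multiplicity equal to its number of generators. As observed in [Hi], these two numbers are $\sum\Delta_i$ and $r(R)-1$. Thus $r(R)-1\ge r(R)+s-2$, and so $s=1$. ∎

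## 5. Cones of rank one matrices

In this section $k$ is algebraically closed. Let $X\subseteq k^p\otimes k^q$ be an irreducible closed cone consisting of tensors of rank at most one. Let $U,V$ be the smallest subspaces with $X\subseteq U\otimes V$. We call $X$ *mixed* if $\dim U\ge2$ and $\dim V\ge2$.

Let $\Lambda$ be the linear span of $X$. After choosing bases of $U$ and $V$, the coordinates on $U\otimes V$ restrict to a matrix $M$ of linear forms on $\Lambda$. Since $X$ is irreducible, no product $\lambda\otimes\nu$ with $0\ne\lambda\in U^*$ and $0\ne\nu\in V^*$ vanishes on $X$. This says that $M$ is *1-generic*. We shall use the fact that the maximal minors of a 1-generic $2\times b$ matrix generate a prime ideal of height $b-1$ [E2, Theorem 6.4].

**Lemma 5.1.** *Let $X$ be mixed of dimension $d$. Then $\dim\Lambda\ge2d-2$.*

*If $\dim\Lambda\le2d-1$, then the ideal of $X$ in the coordinate ring $k[\Lambda]$ is $I_2(M)$, and one of the following holds:*

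* (i) *$M$ is a generic $3\times3$ matrix, $\dim\Lambda=9$, and $d=5$;*
* (ii) *up to transposition, $M$ has size $2\times b$, where $b=\dim\Lambda-d+1$.*

*Proof.* We count dimensions on the secant variety. Consider
$$\sigma:X\times X\to\Lambda,\qquad(\xi,\xi')\mapsto\xi+\xi'.$$
For general $\xi=u\otimes v$ and $\xi'=u'\otimes v'$, the sum has rank two, because $X$ is irreducible and mixed.

In any decomposition of $\xi+\xi'$ into two tensors of rank one, both summands lie in $\langle u,u'\rangle\otimes\langle v,v'\rangle$. Identify this space with the $2\times2$ matrices so that $\xi+\xi'$ is the identity. The decompositions are then the pairs $(E,1-E)$ with $E$ in the irreducible surface
$$\Sigma=\{E:\det E=0,\ \operatorname{trace}E=1\}.$$
So the general fibre of $\sigma$ has dimension at most two, and $\dim\Lambda\ge\dim\operatorname{im}\sigma\ge2d-2$.

Now assume $\dim\Lambda\le2d-1$, and put $\alpha=\dim U$ and $\beta=\dim V$.

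Suppose first that $\dim\operatorname{im}\sigma=2d-1$. Then $\sigma$ is dominant, so every element of $\Lambda$ has rank at most two. If $\alpha,\beta\ge3$, a sum of three general elements of $X$ would have rank three. Hence $\min\{\alpha,\beta\}=2$.

Suppose next that $\dim\operatorname{im}\sigma=2d-2$. Then the fibre above is all of $\Sigma$. Being a closed cone, $X$ contains every rank one tensor in $\langle u,u'\rangle\otimes\langle v,v'\rangle$. So each of the images of $\mathbb P(X)$ in $\mathbb P(U)$ and $\mathbb P(V)$ contains the line through two of its general points. These images are therefore linear, and equal $\mathbb P(U)$ and $\mathbb P(V)$.

Moreover $u\otimes v'\in X$, and $([u],[v'])$ is a general point of $\mathbb P(U)\times\mathbb P(V)$. Thus $X$ contains all rank one tensors of $U\otimes V$. Hence $d=\alpha+\beta-1$ and $\dim\Lambda=\alpha\beta$. The inequality $\alpha\beta\le2d-1$ reads $(\alpha-2)(\beta-2)\le1$. So either $\min\{\alpha,\beta\}=2$, or (i) holds and the ideal of $X$ is $I_2(M)$.

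It remains to treat the case in which $M$ has size $2\times b$. The ideal $I_2(M)$ is prime, and defines a mixed cone $X'$ with
$$X\subseteq X'\subseteq\Lambda,\qquad \dim X'=\dim\Lambda-b+1.$$
The first assertion, applied to $X'$, gives $2\dim X'-2\le2d-1$. Hence $\dim X'=d$ and $X'=X$. ∎

## 6. Proof of Theorem C

A *trace matrix* is a matrix $\Phi=(\varphi_j(u_i))$ with $u_1,\dots,u_p\in\omega$ and $\varphi_1,\dots,\varphi_q\in\omega^*$.

**Theorem 6.1.** *Let $(R,\mathfrak m,k)$ be a non-Gorenstein Cohen–Macaulay local ring with a canonical module. Let $\mathfrak q$ be the ideal generated by the entries of a trace matrix $\Phi$, and put $g=\operatorname{ht}\mathfrak q$.*

1. *We have $\mu(\mathfrak q)\ge2g-2$. In particular, $\mu(T)\ge2\operatorname{ht}T-2$.*
2. *Suppose that $\mathfrak q/\mathfrak m\mathfrak q\to\mathfrak m/\mathfrak m^2$ is injective and that $g>c$. Then $r(R)=2$, and $(c,g)$ is $(2,3)$, $(2,4)$ or $(3,4)$. The last pair does not occur when $\mathfrak q=\mathfrak m$.*

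*Deduction of Theorem C.* In the graded case, localize at $\mathfrak m$. For part (2), take $\mathfrak q=T=\mathfrak m$.

For part (1), note that $c\ge2$, since Cohen–Macaulay rings of codimension at most one are Gorenstein. So we may assume $g\ge2$, and then $\tau=\delta$. By Proposition 3.1, $\mathfrak q=T_\delta R$ is generated by the entries of the trace matrix formed from bases of $\omega_{-a}$ and $\omega^*_{\delta+a}$. The injectivity hypothesis holds because $R_\delta\cap\mathfrak m^2=0$. ∎

We now prove Theorem 6.1. We may assume $g\ge3$: for $g\le2$, part (1) follows from Krull's height theorem, and in part (2) we have $g>c\ge2$.

### Step 0. Reductions

After a flat local extension whose closed fibre is a field, we may assume that $R$ is complete and $k$ is algebraically closed.

If $\dim R/\mathfrak q>0$, choose $x\in\mathfrak m$ outside $\mathfrak q+\mathfrak m^2$ and outside the minimal primes of $(0)$ and of $\mathfrak q$. Then $\Phi$ reduces to a trace matrix of $R/xR$. The numbers $g$, $c$ and $r(R)$ are unchanged, $\mu(\mathfrak q)$ does not increase, and the injectivity hypothesis in (2) is preserved.

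Repeating this, we may assume that $\mathfrak q$ is $\mathfrak m$-primary and that $d:=\dim R=g\ge3$.

### Step 1. The fibre cone has a mixed component

By Lemma 2.1, we may write $\omega=I$ and $\Phi=(u_iv_j)$ with $u_i\in I$ and $v_j\in R:_QI$. In particular $I_2(\Phi)=0$. Let
$$F=\bigoplus_{j\ge0}\mathfrak q^j/\mathfrak m\mathfrak q^j .$$
The classes of the entries of $\Phi$ form a matrix $\bar\Phi$ whose entries span $F_1$. They give embeddings
$$\operatorname{Spec}F\subseteq F_1^*\subseteq k^p\otimes k^q,$$
under which $\operatorname{Spec}F$ is a cone of tensors of rank at most one.

Every irreducible component of this cone has dimension $d$. Indeed, $\operatorname{gr}_\mathfrak qR$ is equidimensional because $R$ is formally equidimensional [HS, §5.4], and $F$ is its quotient by a nilpotent ideal.

Suppose that no component is mixed. Then each lies in a subspace of the form $\xi\otimes k^q$ or $k^p\otimes\eta$, with $\xi,\eta\neq 0$. Since $k$ is infinite, a finite free $R$-module is not a finite union of proper submodules. We can therefore choose $\lambda\in R^p$ and $\nu\in R^q$ such that:

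* $u=\sum\lambda_iu_i$ and $v=\sum\nu_jv_j$ lie in no prime of the Artinian ring $Q$, and so are units of $Q$;
* $\bar\lambda(\xi)\ne0$ and $\bar\nu(\eta)\ne0$ for the finitely many vectors $\xi,\eta$ above.

The first condition can be met because $\mathfrak q$ contains a nonzerodivisor.

By the second condition, the classes in $F_1$ of the elements $uv_j$ and $u_iv$ have no common zero on $\operatorname{Spec}F$ other than the origin. These elements thus generate a reduction of $\mathfrak q$. Put
$$\mathfrak a=(uv_1,\dots,uv_q),\qquad\mathfrak b=vI .$$
Both ideals lie in $T\subseteq\mathfrak m$, their sum is $\mathfrak m$-primary, and $\mathfrak a\mathfrak b\subseteq(uv)$.

The ring $R/(uv)$ has depth $d-1\ge2$. By Lemma 2.2, either $\mathfrak b\subseteq(uv)$ or $\mathfrak a\subseteq(uv)$. In the first case $I=Ru$, so $R$ is Gorenstein. In the second case $\mathfrak a\subseteq\mathfrak b$, so $\mathfrak b$ is $\mathfrak m$-primary and has depth one, whereas $\mathfrak b\cong\omega$ has depth $d$. Both cases are impossible.

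So there is a mixed component $X$. Let $\Lambda$ be its span and $S=k[X]$ its coordinate ring, a quotient of $F$ which is a domain. By Lemma 5.1,
$$2d-2\le\dim\Lambda=\dim_kS_1\le\mu(\mathfrak q).$$
This proves (1).

### Step 2. The equations of $R$

From now on assume the hypotheses of (2), and put $n=\mu(\mathfrak m)=d+c$. Then
$$2d-2\le\dim\Lambda\le\mu(\mathfrak q)\le n\le2d-1.\tag{3}$$
Write $R=P/K$, where $(P,\mathfrak n)$ is a complete regular local ring of dimension $n$. Let $K^*\subseteq\operatorname{gr}_\mathfrak nP$ be the ideal of initial forms of $K$.

**Claim.** *There is a matrix*
$$\Psi=\begin{pmatrix}x_1&\cdots&x_m\\y_1&\cdots&y_m\end{pmatrix},\qquad m\ge2,$$
*with entries in $\mathfrak n$ and $\operatorname{ht}I_2(\Psi)=m-1$, such that $x_1,y_1$ map to elements of $\mathfrak q$ with linearly independent classes in $S_1$, and one of the following holds.*

* (a) *$\mathfrak q=\mathfrak m$ and $K=I_2(\Psi)$. In particular $c=m-1$.*
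* (b) *$\mathfrak q\ne\mathfrak m$ and $c=m=d-1$. The entries of $\Psi$ are part of a regular system of parameters of $P$, and their images generate $\mathfrak q$. Moreover $K=I_2(\Psi)+(f)$, where $f\notin I_1(\Psi)$ is a nonzerodivisor modulo $I_2(\Psi)$.*

In this step we use only that $I_1(\Phi)=\mathfrak q$ and $I_2(\Phi)=0$. We may therefore transpose $\Phi$ and apply invertible row and column operations. Arrange that the spaces $U,V$ attached to $X$ are spanned by the first coordinate vectors, and let $\Phi_0$ be the corresponding upper left block of $\Phi$.

Then $\bar\Phi_0$ restricts on $\Lambda$ to the matrix $M$ of Lemma 5.1, and all other entries of $\bar\Phi$ vanish on $\Lambda$. In each case below, the first column of $\Psi$ lifts a column of $\Phi_0$. The required linear independence then follows from the 1-genericity of $M$.

**Case 1: $\dim\Lambda=n$.** Here $\mathfrak q=\mathfrak m$, $F=\operatorname{gr}_\mathfrak mR$ and $\operatorname{gr}_\mathfrak nP=k[\Lambda]$. The ideal $K^*$ contains $I_2(M)$ and is contained in the ideal of $X$. So $K^*=I_2(M)$ by Lemma 5.1.

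In case (i) of that lemma, $F$ is defined by the $2\times2$ minors of a generic square matrix. Then $F$ is Gorenstein [BH, §7.3], and hence so is $R$, a contradiction.

So we may assume that $\Phi_0$ has two rows. Let $\Psi$ be a lift of it to $P$. The minors of $\Psi$ lie in $K$ and their initial forms generate $K^*$, so they generate $K$. This gives (a).

In the remaining cases, (3) gives $\dim\Lambda=2d-2$ and $n=2d-1$. By Lemma 5.1, we may assume that $\Phi_0$ has size $2\times b$ with $b=d-1=c$. Since $\dim\Lambda=2b$, the matrix $M$ is generic. In particular $S$ has multiplicity $b$.

**Case 2: $\dim\Lambda=n-1$ and $\mathfrak q=\mathfrak m$.** Again $F=\operatorname{gr}_\mathfrak mR$. Let $t\in F_1$ be an equation of the hyperplane $\Lambda\subset F_1^*$. Write $\bar x_j$ and $\bar y_j$ for the entries in the two rows of $\bar\Phi_0$. Together with $t$, they form a basis of $F_1$. The entries of $\bar\Phi$ outside $\bar\Phi_0$ are scalar multiples of $t$, and they are not all zero.

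We have $I_2(\bar\Phi_0)\subseteq K^*\subseteq I_2(\bar\Phi_0)+(t)$. Hence $F/tF=S$ and
$$K^*=I_2(\bar\Phi_0)+tL,\qquad\text{where }L=K^*:t .$$
Abhyankar's inequality [Ab] gives $e(F)=e(R)\ge c+1>b=e(S)$. So the module $tF$ has dimension $d$. Equivalently, $\operatorname{ht}L=n-d=b$.

Take a nonzero entry of $\bar\Phi$ outside $\bar\Phi_0$, in position $(i,l)$, and consider the $2\times2$ minors through it.

* If $i>2$ and $l>b$, then for each entry $z$ of $\bar\Phi_0$ the ideal $L$ contains a form $z-\kappa_zt$ with $\kappa_z\in k$. These are $2b>b$ independent linear forms, which is impossible.
* If $i>2$ and $l\le b$, then $L$ contains forms $\bar x_j-\kappa_j\bar x_l$ and $\bar y_j-\kappa_j\bar y_l$ for all $j\le b$ with $j\ne l$. So $2(b-1)\le b$, that is, $b=2$. Then $\Phi_0$ is square, and we transpose $\Phi$.

We may thus assume that $i\le2$ and $l>b$. After an operation on the first two rows, $\bar\Phi$ has the submatrix
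$$\begin{pmatrix}\bar x_1&\cdots&\bar x_b&t\\ \bar y_1&\cdots&\bar y_b&0\end{pmatrix}.$$
Now $L$ contains the prime ideal $(\bar y_1,\dots,\bar y_b)$ of height $b$, and so equals it. Hence the minors of this submatrix generate $K^*$. Let $\Psi$ be a lift to $P$ of the corresponding submatrix of $\Phi$. As in Case 1, $K=I_2(\Psi)$. This gives (a) with $m=b+1$.

**Case 3: $\dim\Lambda=n-1$ and $\mathfrak q\ne\mathfrak m$.** Here $\mu(\mathfrak q)=2b$, and the entries of $\Phi_0$ generate $\mathfrak q$. Lift $\Phi_0$ to a matrix $\Psi$ with rows $(x_j)$ and $(y_j)$. Its entries and one further element $t$ form a regular system of parameters of $P$.

The ring $A=P/I_2(\Psi)$ is Cohen–Macaulay of dimension $n-(b-1)=d+1$. Put $\mathfrak p=I_1(\Psi)A$, so that $A/\mathfrak p$ is a discrete valuation ring. Write $R=A/\mathfrak d$. Then $\mathfrak d$ has height one and is a maximal Cohen–Macaulay $A$-module. Also $\mathfrak d\not\subseteq\mathfrak p$, since $R/\mathfrak q$ is Artinian.

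To obtain (b), it suffices to prove that $\mathfrak d\cong A$. We use the standard method for line bundles on a resolution of a rational singularity (cf. [Li, §12]).

Let $Y\subseteq\operatorname{Proj}P[Z_0,Z_1]$ be defined by the equations $Z_0y_j=Z_1x_j$. On the chart with coordinate $z=Z_1/Z_0$, the $n$ elements $x_j$, $y_j-zx_j$ and $t$ generate $\mathfrak nP[z]$. So at every point above $\mathfrak n$, the equations of $Y$ are part of a regular system of parameters. The other chart is symmetric, and all closed points of $Y$ lie above $\mathfrak n$. Thus $Y$ is regular.

The projection $Y\to\operatorname{Spec}A$ is an isomorphism over $\Omega=\operatorname{Spec}A\setminus V(\mathfrak p)$. The preimage of $V(\mathfrak p)$ is $\mathbb P^1_{A/\mathfrak p}$, and the scheme-theoretic closed fibre is $\mathbb P^1_k$.

On the regular scheme $\Omega$, the maximal Cohen–Macaulay ideal $\mathfrak d$ is invertible. Let $D$ be the closure in $Y$ of the divisor it defines, and let $\mathcal L=\mathcal O_Y(-D)$. Since $\mathfrak d\not\subseteq\mathfrak p$, the divisor $D$ misses the generic fibre of $\mathbb P^1_{A/\mathfrak p}$. Thus $\mathcal L$ has degree zero on that fibre, and hence also on $\mathbb P^1_k$. So $\mathcal L$ is trivial on $\mathbb P^1_k$.

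Each sheaf $\mathfrak n^j\mathcal L/\mathfrak n^{j+1}\mathcal L$ is then a quotient of a trivial bundle on $\mathbb P^1_k$, so its $H^1$ vanishes. By the theorem on formal functions and the completeness of $P$, a nowhere vanishing section of $\mathcal L$ on $\mathbb P^1_k$ lifts to $Y$. The zero locus of the lift is closed and misses the closed fibre, so it is empty. Hence $\mathcal L$ is trivial, and $\mathfrak d|_\Omega\cong\mathcal O_\Omega$.

Both $\mathfrak d$ and $A$ are maximal Cohen–Macaulay, and $\operatorname{ht}\mathfrak p=d\ge2$. Taking sections over $\Omega$ therefore gives $\mathfrak d\cong A$. This proves (b) with $m=b$, and completes the proof of the Claim.

### Step 3. The matrix $\Psi$ has three columns

If $m=2$, then $R$ is a complete intersection. So $m\ge3$.

Since $\operatorname{ht}I_2(\Psi)=m-1$, the Eagon–Northcott complex resolves $P/I_2(\Psi)$, and its dual resolves $\operatorname{Sym}^{m-2}(\operatorname{coker}\Psi)$ [E1, §A2.6]. In both (a) and (b), it follows that
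$$\omega\cong\operatorname{Sym}^{m-2}(\operatorname{coker}\Psi)\otimes_PR .$$
Thus $r(R)=m-1$. The monomial generators $w_0,\dots,w_{m-2}$ of $\omega$, with suitable signs, satisfy $y_1w_i=x_1w_{i+1}$. For every $\varphi\in\omega^*$ we get
$$y_1\varphi(w_i)=x_1\varphi(w_{i+1})\qquad(0\le i\le m-3).\tag{4}$$

We next show that $T=\mathfrak q$. In (a), this holds because $\mathfrak q=\mathfrak m$ and $R$ is not Gorenstein. In (b), the ideal $I_1(\Psi)$ is prime and does not contain $f$, so
$$K\cap I_1(\Psi)=I_2(\Psi)+fI_1(\Psi)\subseteq I_1(\Psi)^2+fI_1(\Psi).$$
Hence $\mathfrak q/\mathfrak q^2$ is free over $R/\mathfrak q$, with basis the entries of $\Psi$. Reading (4) in this module shows that every $\varphi(w_i)$ lies in $\mathfrak q$. So $T=\mathfrak q$ here too.

Denote classes in $S_1$ by bars, and put $\rho=\bar y_1/\bar x_1\in\operatorname{Frac}S$. By the Claim, $\rho\notin k$, so $\rho$ is transcendental over $k$. Equation (4) gives
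$$\overline{\varphi(w_i)}=\rho^i\,\overline{\varphi(w_0)}.$$
Let $W=\{\overline{\varphi(w_0)}:\varphi\in\omega^*\}$. Since $T=\mathfrak q$, we have
$$S_1=W+\rho W+\dots+\rho^{m-2}W .$$

The field $\operatorname{Frac}S=k(\rho,W)$ has transcendence degree $d$ over $k$. So $W$ contains elements $\zeta_1,\dots,\zeta_{d-1}$ that are algebraically independent over $k(\rho)$. The elements $\rho^i\zeta_l$ with $0\le i\le m-2$ lie in $S_1$ and are linearly independent over $k$. By (3),
$$(m-1)(d-1)\le2d-1 .$$
Since $d\ge3$, this forces $m=3$. Hence $r(R)=2$.

In (a) we get $c=2$, and (3) gives $2d-2\le d+2$, so $d\in\{3,4\}$. In (b) we get $(c,d)=(3,4)$ and $\mathfrak q\ne\mathfrak m$. Since $d=g$, Theorem 6.1 follows. ∎

## 7. Sharpness

Let $d\ge3$ and $1\le\ell<d$. Let $B=k[z_1,\dots,z_d]/(f)$, where $f$ is an irreducible form of degree $\ell$, and consider the Segre product
$$R_{d,\ell}=\bigoplus_{j\ge0}k[u,v]_j\otimes_kB_j .$$
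Both factors are Cohen–Macaulay of dimension at least two and have negative $a$-invariant. By [GW, Theorems 4.2.3 and 4.3.1], the standard graded domain $R_{d,\ell}$ is Cohen–Macaulay of dimension $d$, and
$$\omega=\bigoplus_jk[u,v]_{j-2}\otimes_kB_{j+\ell-d}.$$
If $\ell\ge2$, its embedding dimension is $2d$, so $c=d$.

* If $\ell=d-1$, then $\omega$ is minimally generated by $z_1,\dots,z_d$. Multiplication by $u$ or $v$ maps $\omega$ into the ring.
* If $\ell=d-3$, then $\omega$ is minimally generated by $u,v$, in degree $3$. Multiplication by any $z_i$ maps $\omega$ into the ring.

In both cases $T=\mathfrak m$.

**Sharpness of Theorem C.** For every $c\ge3$, the ring $R_{c,c-1}$ is nearly Gorenstein and not Gorenstein, and it has $\dim R=g=c$. For $c\ge5$, the same holds for $R_{c,c-3}$, which has $\dim_k\omega_{-a}=2$. So the bound $g\le1$ for non-Gorenstein pseudo-Gorenstein rings jumps to the general bound already when $\dim_k\omega_{-a}=2$.

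The ring $R_{4,1}$ is defined by the maximal minors of a generic $2\times3$ matrix. It and its quotient by a nonzero linear form are nearly Gorenstein, with $(c,g)=(2,4)$ and $(2,3)$ respectively. The standard graded ring $R_{4,1}[t]/(t^2)$ has type two and $(c,g)=(3,4)$. Thus $g=\max\{c,4\}$ occurs for every $c\ge2$.

**Sharpness of Theorem B.** For $s\ge1$, the ring $R=R_{s+3,s}$ is level of type two, and its $h$-polynomial has degree $s$. Up to shift, $\omega/Ru$ has the same Hilbert series as $B$, namely
$$\frac{1+z+\dots+z^{s-1}}{(1-z)^{s+2}}.$$
Hence $\Delta_i=1$ for all $0\le i<s$, and all the inequalities in Theorem B are equalities.

**Sharpness of Theorem A.** Given $\tau,\gamma\ge1$, take $B=k[z_1,z_2,z_3]$ and regrade $R_{4,1}$ by $\deg uz_i=\tau$ and $\deg vz_i=\tau+\gamma$. This ring is pseudo-Gorenstein and not Gorenstein, and its invariants in Theorem A are the given $\tau$ and $\gamma$. Its trace contains the regular sequence $uz_1,vz_2$, of degrees $\tau$ and $\tau+\gamma$. So the degree $\tau+\gamma$ cannot be allowed, and grade two cannot be replaced by grade one.
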